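\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{df}{Definition}
\newtheorem{lm}{Lemma}
\newtheorem{cl}{Corollary}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathtt{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sk}{\Sigma_k}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uz}{\underline{z}}
\newcommand{\cod}{\mathtt{i}}
\newcommand{\ab}{\alpha,\beta}
\newcommand{\Tab}{T_{\ab}}
\newcommand{\iab}{\cod^{\ab}}
\newcommand{\muab}{\mu_{\ab}}
\newcommand{\hmuab}{\hat{\mu}_{\ab}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A given orbit is normal for almost every slope: a short proof for
$\beta x+\alpha \bmod 1$ and generalized $\beta$-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Tab(x)=\beta x+\alpha \bmod 1$ and let $\muab$ be its measure of maximal entropy.
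Faller and Pfister proved that, whenever $(x,\alpha)\neq(0,0)$, the orbit of $x$ is
$\muab$-normal for almost every $\beta>1$, and that every $x$ is normal for almost every pair
$(\ab)$. We derive these results from a count of words in the full shift and the
Borel--Cantelli lemma. The method also gives their theorem on generalized $\beta$-maps, and
extends it to the whole range of slopes and to every starting point other than a fixed point
at $0$.
\end{abstract}

\section{Introduction}

Let $T$ be a measurable map of a compact metric space $X$. The statistics of the orbit of a
point $x$ are recorded by the empirical measures
\[
\cE_n(x):=\frac1n\sum_{j=0}^{n-1}\delta_{T^jx}.
\]
We write $V_T(x)$ for the set of their weak$^*$ cluster points.

\begin{df}
Given a probability measure $\mu$, we call the orbit of $x$ \textbf{$\mu$-normal} when
$\cE_n(x)\to\mu$, or equivalently when $V_T(x)=\{\mu\}$.
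\end{df}

The ergodic theorem gives normality for a fixed map and almost every point. Here the point is
fixed and the map varies. Schmeling \cite{Sc97} showed that the orbit of $1$ under
$\beta x\bmod 1$ is normal for the measure of maximal entropy for almost every $\beta$, and
Bruin \cite{Br98} did the same for the turning point of the tent map. Faller and Pfister
\cite{FP} treated an arbitrary point under $\Tab(x)=\beta x+\alpha\bmod1$. In
section~\ref{sec:Tab} we give a short proof of their result (Theorem~\ref{th:line},
Corollary~\ref{cl:line} and Theorem~\ref{th:plane}).

Two ingredients of \cite{FP}, whose proof was inspired by \cite{Sc97}, are kept. A cluster
point of the empirical measures is identified by its entropy, and orbits for different slopes
separate exponentially (Lemma~\ref{lm:sep}, reproved here in a few lines). The work lies in
passing from separation to entropy. In \cite{FP} the shift spaces of nearby parameters are
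embedded in a common subshift, whose entropy is controlled by a continuity theorem for
kneading sequences. The Bowen entropy of the bad sequences is then bounded by a theorem of
Pfister and Sullivan \cite{PS07}, converted into a Hausdorff dimension, and carried to the
parameter line by a H\"older map. We need none of these steps. We use instead that a
probability vector has at most $c^n$ entries of size $c^{-n}$ or more. This count takes place
in the full shift, so we never ask which words are admissible for which parameter. It also
yields a Borel criterion for normality, so that Fubini's theorem applies without any formula
for the invariant density.

The tools come from information theory. Lemma~\ref{lm:ent} is the usual Markov approximation
of entropy, applied to an individual sequence in the spirit of Ziv and Lempel \cite{ZL78}.
Lemma~\ref{lm:BC} adapts the Borel--Cantelli argument behind Barron's lower bound for code
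lengths \cite{Ba85} and the sandwich proof of Algoet and Cover \cite{AC88}. A different
approach to typical points is due to Schnellmann \cite{Sn11,Sn15} and Persson \cite{Pe15}.
It covers nonlinear maps, which ours does not, but it requires a transversality condition,
distortion bounds and correlation estimates in parameter space.

In section~\ref{sec:gen} we turn to the generalized $\beta$-maps of G\'ora \cite{Go07}. For
these maps \cite{FP} treats $x=1$ only, and for one choice of signs only slopes above a
threshold, because the separation estimate was not available otherwise. We replace that
estimate by the remark that a zero of a nonzero analytic function is a simple zero of the
function or of one of its derivatives. Both restrictions then disappear
(Theorem~\ref{th:gen}).

Beyond textbook facts \cite{Wa82}, the proofs use only the uniqueness of the measure of
maximal entropy of a single map. This classical result is already needed to state the
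theorems, here as in \cite{FP}. An appendix proves it for completeness.

\section{Preliminaries}

Lebesgue outer measure is denoted by $\lambda$. Let $\A=\{0,\dots,k-1\}$ and let $\sigma$ be
the shift on $\Sk=\A^{\mathbb{Z}_+}$. For $\uz\in\Sk$ we put $\uz_{[i,j)}=z_i\dots z_{j-1}$,
and $[\uw]$ is the cylinder of sequences beginning with the word $\uw$. The entropy of a
$\sigma$-invariant probability measure $\nu$ is
\[
h(\nu)=\inf_n\frac{H_n(\nu)}n=\lim_{n\to\infty}\big(H_{n+1}(\nu)-H_n(\nu)\big),
\qquad H_n(\nu):=-\sum_{\uw\in\A^n}\nu[\uw]\log\nu[\uw].
\]

A \textbf{kernel} of order $m\geq1$ is a family of positive rational numbers $p(a|\uu)$,
indexed by $a\in\A$ and $\uu\in\A^m$, such that $\sum_a p(a|\uu)=1$ for each $\uu$. The product
\[
p_n(\uz):=\prod_{j=0}^{n-1}p\big(z_{j+m}\,|\,\uz_{[j,j+m)}\big)
\]
depends only on the first $n+m$ letters of $\uz$. Summing over these letters one at a time,
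starting from the last, we get
\begin{equation}\label{eq:sum}
\sum_{\uw\in\A^{n+m}}p_n(\uw)=k^m.
\end{equation}
Define
\[
\gamma(\uz):=\inf_p\ \liminf_{n\to\infty}\ -\frac1n\log p_n(\uz),
\]
where $p$ runs over the kernels of all orders. There are countably many kernels, so $\gamma$
is a Borel function on $\Sk$.

\begin{lm}\label{lm:ent}
If $\uz\in\Sk$ and $\nu\in V_\sigma(\uz)$, then $h(\nu)\geq\gamma(\uz)$.
\end{lm}

\begin{proof}
For a kernel of order $m$ we have
$-\frac1n\log p_n(\uz)=-\sum_{\uu,a}\cE_n(\uz)[\uu a]\log p(a|\uu)$. Cylinders are open and
closed, so a subsequence along which $\cE_n(\uz)\to\nu$ gives
\[
\gamma(\uz)\leq-\sum_{\uu,a}\nu[\uu a]\log p(a|\uu).
\]
Let $p(a|\uu)$ tend to $\nu[\uu a]/\nu[\uu]$ whenever $\nu[\uu]>0$. The terms with
$\nu[\uu a]=0$ vanish, and the right side tends to $H_{m+1}(\nu)-H_m(\nu)$. Now let
$m\to\infty$.
\end{proof}

\begin{lm}\label{lm:BC}
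Let $E\subset\R$, let $b>1$, and let $\beta\mapsto\uz^\beta$ be any map from $E$ to $\Sk$.
Suppose there is a constant $C$ such that, for all $\beta,\beta'\in E$ and $n\geq2$,
\begin{equation}\label{eq:sep}
\uz^\beta_{[0,n)}=\uz^{\beta'}_{[0,n)}\quad\Longrightarrow\quad|\beta-\beta'|\leq Cb^{-n}.
\end{equation}
Then $\gamma(\uz^\beta)\geq\log b$ for almost every $\beta\in E$.
\end{lm}

\begin{proof}
Fix a kernel $p$ of order $m$ and a rational $c\in(1,b)$. By \eqref{eq:sum}, at most $k^mc^n$
words $\uw\in\A^{n+m}$ satisfy $p_n(\uw)\geq c^{-n}$. For each of them, the set of $\beta$
with $\uz^\beta\in[\uw]$ has diameter at most $Cb^{-n}$. Therefore
\[
\lambda\{\beta\in E:\ p_n(\uz^\beta)\geq c^{-n}\}\leq Ck^m(c/b)^n.
\]
This is summable in $n$. By the Borel--Cantelli lemma, which holds for outer measure,
$\liminf_n-\frac1n\log p_n(\uz^\beta)\geq\log c$ for almost every $\beta\in E$. There are only
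countably many pairs $(p,c)$, and the lemma follows.
\end{proof}

Each interval map $T$ studied below is affine, with slope $\pm\beta$, on finitely many
consecutive intervals $I_0,I_1,\dots$. The \textbf{coding} $\cod(x)$ of a point whose whole
orbit is defined is given by $T^nx\in I_{\cod_n(x)}$. The closure of the set of codings is a
subshift $\Sigma_T$. In each case an explicit series defines a continuous map
$\varphi:\Sigma_T\to[0,1]$ such that
\begin{equation}\label{eq:conj}
T^nx=\varphi(\sigma^n\cod(x))\qquad\text{for all }n\geq0.
\end{equation}
The following known theorem defines the measures of maximal entropy $\hat\mu$ and $\mu$. For
$\Tab$ it is due to Hofbauer \cite{Ho80}, and $\mu$ is the measure of Parry \cite{Pa64}. For
generalized $\beta$-maps see \cite{Ho79,Go07,LS12}, or the appendix, which covers both cases.

\begin{theo}\label{th:mme}
Let $T$ be $\Tab$ or a generalized $\beta$-map. Then $\Sigma_T$ has topological entropy
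$\log\beta$ and carries exactly one $\sigma$-invariant probability measure $\hat\mu$ with
$h(\hat\mu)\geq\log\beta$. Its image $\mu:=\hat\mu\circ\varphi^{-1}$ is the only absolutely
continuous invariant probability measure of $T$.
\end{theo}

\section{Normality for the maps $\beta x+\alpha \bmod 1$}\label{sec:Tab}

Let $\alpha\in[0,1)$ and $\beta>1$. The orbit $x_n=\Tab^n(x)$ of $x\in[0,1)$ and its coding
$\uz=\iab(x)$ are given by
\begin{equation}\label{eq:rec}
z_n=\lfloor\beta x_n+\alpha\rfloor,\qquad x_{n+1}=\beta x_n+\alpha-z_n.
\end{equation}
Hence \eqref{eq:conj} holds with $\varphi(\uz)=\sum_{j\geq0}(z_j-\alpha)\beta^{-j-1}$. The
measures of Theorem~\ref{th:mme} are written $\hmuab$ and $\muab$. We begin with the
separation inequality of \cite[Lemma 3]{FP}.

\begin{lm}\label{lm:sep}
Let $x,\alpha\in[0,1)$, not both zero. Put $\rho=x$ if $x>0$ and $\rho=\alpha$ otherwise. If
$1<b\leq\beta\leq\beta'$ and the codings $\iab(x)$ and $\cod^{\alpha,\beta'}(x)$ share their
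first $n\geq2$ letters, then $\beta'-\beta\leq b^{2-n}/\rho$.
\end{lm}

\begin{proof}
By \eqref{eq:rec}, the two orbits satisfy
$x'_{j+1}-x_{j+1}=\beta'(x'_j-x_j)+(\beta'-\beta)x_j$ for $j<n$. Thus
\[
1\geq x'_n-x_n=(\beta'-\beta)\sum_{j<n}(\beta')^{n-1-j}x_j
\geq(\beta'-\beta)\,b^{n-2}(x_0+x_1).
\]
Finally $x_0+x_1\geq\rho$, since $x_1=\alpha$ when $x_0=0$.
\end{proof}

\begin{theo}[Faller--Pfister]\label{th:line}
Let $x,\alpha\in[0,1)$, not both zero. For almost every $\beta>1$, the $\sigma$-orbit of
$\iab(x)$ is $\hmuab$-normal.
\end{theo}

\begin{cl}\label{cl:line}
Under the same hypothesis, the $\Tab$-orbit of $x$ is $\muab$-normal for almost every
$\beta>1$.
\end{cl}

\begin{proof}[Proof of the theorem]
It suffices to fix $k\geq3$ and consider $\beta\in(1,k-1]$, so that $\uz^\beta:=\iab(x)$ lies
in $\Sk$. For each rational $b\in(1,k-1)$, Lemmas~\ref{lm:sep} and~\ref{lm:BC} give
$\gamma(\uz^\beta)\geq\log b$ for almost every $\beta\in[b,k-1]$. Discarding countably many
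null sets and letting $b\uparrow\beta$, we find that for almost every $\beta$
\begin{equation}\label{eq:crit}
\gamma(\uz^\beta)\geq\log\beta.
\end{equation}
For such $\beta$, any $\nu\in V_\sigma(\uz^\beta)$ is an invariant measure on $\Sigma_{\Tab}$,
and $h(\nu)\geq\log\beta$ by Lemma~\ref{lm:ent}. Hence $\nu=\hmuab$.
\end{proof}

\begin{proof}[Proof of the corollary]
By \eqref{eq:conj}, $\cE_n(x)$ is the image of $\cE_n(\iab(x))$ under the continuous map
$\varphi$, which sends $\hmuab$ to $\muab$.
\end{proof}

We now let both parameters vary.

\begin{theo}[Faller--Pfister]\label{th:plane}
Let $x\in[0,1)$. For almost every $(\ab)\in[0,1)\times(1,\infty)$, the $\Tab$-orbit of $x$ is
$\muab$-normal.
\end{theo}

\begin{proof}
By \eqref{eq:rec} and induction, $x_n$ and $z_n$ are Borel functions of $(\ab)$. So the set of
$(\ab)\in[0,1)\times(1,k-1]$ where \eqref{eq:crit} fails is Borel. Its section at each
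$\alpha\neq0$ is null, hence it is null by Fubini's theorem. Outside this set the orbit of
$x$ is normal, as we have just seen.
\end{proof}

The point $x=1$ is covered by the left-continuous version of $\Tab$ on $(0,1]$, for which
$z_n=\lceil\beta x_n+\alpha\rceil-1$. The coding of $x$ is then
$\lim_{y\uparrow x}\iab(y)\in\Sigma_{\Tab}$, and the proofs above apply unchanged to all
$x\in(0,1]$ and $\alpha\in[0,1)$.

\section{Normality for generalized $\beta$-maps}\label{sec:gen}

Fix $k\geq2$ and signs $s_0,\dots,s_{k-1}\in\{-1,+1\}$. Put $d_j=j$ if $s_j=+1$ and $d_j=j+1$
if $s_j=-1$. For $\beta\in(k-1,k)$, let $I_0,\dots,I_{k-1}$ be the successive components of
$[0,1]\setminus\{1/\beta,\dots,(k-1)/\beta\}$. The generalized $\beta$-map is
\[
T_\beta(y):=s_j(\beta y-d_j)\qquad\text{for }y\in I_j.
\]
The signs $(+1,-1)$ give the tent maps. We write $\cod^\beta$, $\hat\mu_\beta$ and $\mu_\beta$
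for the coding and the measures of maximal entropy.

Let $e_j(\uz)=s_{z_0}\cdots s_{z_{j-1}}$, with $e_0=1$. If $T_\beta^j(x)\in I_{z_j}$ for all
$j<n$, then inverting the branches gives
\begin{equation}\label{eq:exp}
x=\sum_{j<n}e_j(\uz)\,d_{z_j}\,\beta^{-j-1}+e_n(\uz)\,\beta^{-n}\,T_\beta^n(x).
\end{equation}
So \eqref{eq:conj} holds with $\varphi^\beta(\uz)=\sum_{j\geq0}e_j(\uz)d_{z_j}\beta^{-j-1}$.

Throughout this section $x\in[0,1]$ is fixed, and we exclude only the case $x=0$, $s_0=+1$, in
which $T_\beta(x)=x$ for all $\beta$. Let $B$ be the set of $\beta\in(k-1,k)$ for which the
whole orbit of $x$ is defined, and put $\uz^\beta=\cod^\beta(x)$ for $\beta\in B$. We need two
lemmas. For $x=1$ the first is \cite[Lemma 5]{FP}. The second uses higher derivatives in place
of transversality, a device familiar from work on self-similar sets, for instance \cite{Hm14}.

\begin{lm}\label{lm:count}
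The set $(k-1,k)\setminus B$ is countable.
\end{lm}

\begin{proof}
If $\beta\notin B$, then $T_\beta^n(x)=l/\beta$ for some $n\geq0$ and $1\leq l<k$. By
\eqref{eq:exp}, $1/\beta$ is a root of a polynomial with leading coefficient $\pm l\neq0$,
determined by $l$ and a word of length $n$. There are countably many such polynomials.
\end{proof}

\begin{lm}\label{lm:zero}
For every $b>1$, the set $B\cap(b,\infty)$ is a countable union of sets $E$, each of which
satisfies \eqref{eq:sep} for some constant $C$.
\end{lm}

\begin{proof}
For $\beta\in B$, the function $F_\beta(t):=\varphi^t(\uz^\beta)-x$ is a power series in $1/t$
with coefficients bounded by $k$. It is analytic on $(1,\infty)$ and vanishes at $t=\beta$. It
is not identically zero: that would force $x=0$ and then $d_0=0$, which is the excluded case.
So $F_\beta^{(r)}(\beta)=0\neq F_\beta^{(r+1)}(\beta)$ for some $r\geq0$. Consequently
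$B\cap(b,\infty)$ is the union of the countably many sets
\[
E=\big\{\beta\in B\cap[c,c']:\ F_\beta^{(r)}(\beta)=0
\text{ and }|F_\beta^{(r+1)}|\geq1/M\text{ on }[c,c']\big\},
\]
where $r\geq0$ and $M\geq1$ are integers and $c,c'$ are rationals with $b<c<c'$.

Let $\beta,\beta'\in E$ have codings which share $n\geq2$ letters. The terms of index $j<n$
cancel in $F_\beta-F_{\beta'}$. By the mean value theorem and termwise differentiation,
\[
\frac{|\beta-\beta'|}{M}\leq\big|F_\beta^{(r)}(\beta')\big|
=\big|(F_\beta-F_{\beta'})^{(r)}(\beta')\big|
\leq2k\sum_{j\geq n}(j+r)^rc^{-j}.
\]
The last sum is at most $b^{-n}\sum_{j\geq1}(j+r)^r(b/c)^j$, and this series converges.
\end{proof}

\begin{theo}\label{th:gen}
Let $x\in[0,1]$, with $x\neq0$ if $s_0=+1$. For almost every $\beta\in(k-1,k)$, the coding
$\cod^\beta(x)$ is defined and its $\sigma$-orbit is $\hat\mu_\beta$-normal.
\end{theo}

\begin{cl}\label{cl:gen}
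Under the same hypothesis, the $T_\beta$-orbit of $x$ is $\mu_\beta$-normal for almost every
$\beta\in(k-1,k)$.
\end{cl}

\begin{proof}[Proof of the theorem and the corollary]
By Lemma~\ref{lm:count} we may restrict to $B$. For each rational $b>1$,
Lemmas~\ref{lm:zero} and~\ref{lm:BC} give $\gamma(\uz^\beta)\geq\log b$ for almost every
$\beta\in B\cap(b,\infty)$. So \eqref{eq:crit} holds for almost every $\beta$, and then
$V_\sigma(\uz^\beta)=\{\hat\mu_\beta\}$ by Lemma~\ref{lm:ent} and Theorem~\ref{th:mme}.
Applying $\varphi^\beta$ gives the corollary.
\end{proof}

For $x=1$ and $\beta\in B$, the coding $\cod^\beta(1)$ is the kneading sequence
$\lim_{y\uparrow1}\cod^\beta(y)$. This case contains Theorem 5 and Corollary 2 of \cite{FP},
and with them Bruin's theorem on tent maps.

The proof of Lemma~\ref{lm:zero} could also replace Lemma~\ref{lm:sep}. Indeed
$\sum_j(z_j-\alpha)t^{-j-1}-x$ can vanish identically only if $x=\alpha=0$, which is exactly
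the exception in Theorem~\ref{th:line}.

\appendix
\section{Uniqueness of the measure of maximal entropy}

We prove Theorem~\ref{th:mme}; a reader who accepts that classical result can stop here. The
ideas are those of Lasota and Yorke \cite{LaY73} in step 1, of Bowen \cite{Bo75} in step 2,
and of Li and Yorke \cite{LiY78} in step 3.

A \textbf{lap} of order $n$ is a maximal open interval on which the first $n$ letters of the
coding are defined and constant. These laps correspond bijectively to the words of length $n$
of $\Sigma_T$, and they cover $[0,1]$ up to a finite set. On each of them $T^n$ is affine with
slope $\pm\beta^n$, and $\varphi$ maps $[\uw]\cap\Sigma_T$ into the closure of the lap of
$\uw$. Let $Y$ be the set of points which lie in a lap of every order. Its complement is
countable, $T(Y)\subset Y$, and $\varphi^{-1}(y)=\{\cod(y)\}$ for $y\in Y$.

\medskip\noindent\textbf{Step 1: counting laps.}
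Choose $q$ with $\beta^q\geq3$ and let $\delta$ be the least length of a lap of order $q$. Let
$U\neq\emptyset$ be a finite union of intervals, open in $[0,1]$, and let $N_n$ be the number
of intervals into which the laps of order $n$ cut $U$. The lengths of their images under $T^n$
add up to $\beta^n\lambda(U)$, and an interval of length $\ell$ meets at most $2+\ell/\delta$
laps of order $q$. Hence $N_{n+q}\leq2N_n+\beta^n\lambda(U)/\delta$, and so
$\limsup_n\beta^{-n}N_n\leq\lambda(U)/\delta$. With $C=2/\delta$,
\begin{equation}\label{eq:laps}
N_n\leq C\lambda(U)\beta^n\qquad\text{for all large }n.
\end{equation}
For $U=[0,1]$ we also have $N_n\geq\beta^n$, so $\Sigma_T$ has topological entropy
$\log\beta$. Like every subshift, it carries a measure of maximal entropy, and almost all
ergodic components of such a measure have maximal entropy too. Let $\nu$ be an ergodic one and
put $\mu=\nu\circ\varphi^{-1}$.

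\medskip\noindent\textbf{Step 2: $\mu$ is absolutely continuous.}
Let $K\subset[0,1]$ be a compact null set and let $U\supset K$ be as in step 1. The words of
length $n$ whose laps meet $U$ have total $\nu$-mass $\theta\geq\mu(K)$. Separating them from
the other words and using \eqref{eq:laps}, we get for large $n$
\[
n\log\beta\leq H_n(\nu)\leq\log2+\theta\log\big(C\lambda(U)\beta^n\big)
+(1-\theta)\log\big(C\beta^n\big).
\]
Thus $\mu(K)\log(1/\lambda(U))\leq\log(2C)$. Letting $\lambda(U)\to0$ gives $\mu(K)=0$, and
$\mu\ll\lambda$ follows by inner regularity.

\medskip\noindent\textbf{Step 3: invariant sets meet.}
Suppose that $A_1,A_2\subset Y$ are disjoint Borel sets of positive Lebesgue measure with
$T(A_i)\subset A_i$. Given $\eps>0$, take an open interval $U$ with
$\lambda(U\setminus A_i)\leq\eps\lambda(U)$, and cut it by the laps of a large order $n$. By
\eqref{eq:laps}, the pieces shorter than $\beta^{-n}/(2C)$ fill at most half of $U$. So one of
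the other pieces $P$ satisfies $\lambda(P\setminus A_i)\leq2\eps\lambda(P)$. The interval
$T^nP$ has length at least $1/(2C)$, and $\lambda(T^nP\setminus A_i)\leq2\eps$. Letting
$\eps\to0$ along a sequence for which the endpoints converge, we find an interval contained in
$A_i$ up to a null set. Let $J_i$ be a longest open interval with this property; for $\Tab$ we
identify $0$ with $1$ and allow arcs. Then $J_1\cap J_2=\emptyset$.

Put $D=\{0\}$ for $\Tab$ and $D=\{1/\beta,\dots,(k-1)/\beta\}$ for $T_\beta$. A subinterval of
$J_i$ which avoids $D$ is mapped onto an interval $\beta$ times as long, again contained in
$A_i$ up to a null set. (It cannot wrap around the circle, because $\lambda(A_i)<1$.) If $D$
is a single point, maximality forces this point into both $J_1$ and $J_2$, a contradiction.
Otherwise $\beta>2$, and maximality forces $J_1$ to contain two consecutive points of $D$. The
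interval between them is mapped onto $(0,1)$, so $\lambda(A_1)=1$, again a contradiction.

\medskip\noindent\textbf{Step 4: conclusion.}
Let $A$ be the set of $y\in Y$ whose coding is $\nu$-normal. The ergodic theorem and step 2
give $\mu(A)=1$ and $\lambda(A)>0$. Both $A$ and $Y\setminus A$ are mapped into themselves, so
$\lambda(A)=1$ by step 3. Only one measure $\nu$ can have this property, which proves
uniqueness. The measure $\mu$ is $T$-invariant by \eqref{eq:conj}. Since Lebesgue almost every
orbit is $\mu$-normal, $T$ has no other absolutely continuous invariant probability measure.
\qed

\begin{thebibliography}{99}

\bibitem{AC88} P.~H. Algoet and T.~M. Cover, A sandwich proof of the
Shannon--McMillan--Breiman theorem, \emph{Ann. Probab.} \textbf{16} (1988), 899--909.

\bibitem{Ba85} A.~R. Barron, \emph{Logically smooth density estimation}, Ph.D. thesis,
Stanford University, 1985.

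\bibitem{Bo75} R. Bowen, Some systems with unique equilibrium states, \emph{Math. Systems
Theory} \textbf{8} (1975), 193--202.

\bibitem{Br98} H. Bruin, For almost every tent map, the turning point is typical,
\emph{Fund. Math.} \textbf{155} (1998), 215--235.

\bibitem{FP} B. Faller and C.-E. Pfister, A point is normal for almost all maps
$\beta x+\alpha\bmod1$ or generalized $\beta$-transformations, \emph{Ergodic Theory Dynam.
Systems} \textbf{29} (2009), 1529--1547. References are to the version of June 2008,
arXiv:0806.2922.

\bibitem{Go07} P. G\'ora, Invariant densities for generalized $\beta$-maps, \emph{Ergodic
Theory Dynam. Systems} \textbf{27} (2007), 1583--1598.

\bibitem{Hm14} M. Hochman, On self-similar sets with overlaps and inverse theorems for
entropy, \emph{Ann. of Math.} \textbf{180} (2014), 773--822.

\bibitem{Ho79} F. Hofbauer, On intrinsic ergodicity of piecewise monotonic transformations
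with positive entropy, \emph{Israel J. Math.} \textbf{34} (1979), 213--237; part II,
\textbf{38} (1981), 107--115.

\bibitem{Ho80} F. Hofbauer, Maximal measures for simple piecewise monotonic transformations,
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{52} (1980), 289--300.

\bibitem{LaY73} A. Lasota and J.~A. Yorke, On the existence of invariant measures for
piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} \textbf{186} (1973),
481--488.

\bibitem{LiY78} T.-Y. Li and J.~A. Yorke, Ergodic transformations from an interval into
itself, \emph{Trans. Amer. Math. Soc.} \textbf{235} (1978), 183--192.

\bibitem{LS12} L. Liao and W. Steiner, Dynamical properties of the negative
beta-transformation, \emph{Ergodic Theory Dynam. Systems} \textbf{32} (2012), 1673--1690.

\bibitem{Pa64} W. Parry, Representations for real numbers, \emph{Acta Math. Acad. Sci.
Hungar.} \textbf{15} (1964), 95--105.

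\bibitem{Pe15} T. Persson, Typical points and families of expanding interval mappings,
arXiv:1505.07211.

\bibitem{PS07} C.-E. Pfister and W.~G. Sullivan, On the topological entropy of saturated
sets, \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007), 929--956.

\bibitem{Sc97} J. Schmeling, Symbolic dynamics for $\beta$-shifts and self-normal numbers,
\emph{Ergodic Theory Dynam. Systems} \textbf{17} (1997), 675--694.

\bibitem{Sn11} D. Schnellmann, Typical points for one-parameter families of piecewise
expanding maps of the interval, \emph{Discrete Contin. Dyn. Syst.} \textbf{31} (2011),
877--911.

\bibitem{Sn15} D. Schnellmann, Law of iterated logarithm and invariance principle for
one-parameter families of interval maps, \emph{Probab. Theory Related Fields} \textbf{162}
(2015), 365--409.

\bibitem{Wa82} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{ZL78} J. Ziv and A. Lempel, Compression of individual sequences via variable-rate
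coding, \emph{IEEE Trans. Inform. Theory} \textbf{24} (1978), 530--536.

\end{thebibliography}

\end{document}
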